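\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\bth}{\bm{\theta}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title{When Is Multi-Task Peer Prediction Equivalent to Learning?}
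\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-task peer prediction mechanism pays agents for unverifiable reports without knowing the prior over their signals. Schoenebeck and Yu showed that an approximately strongly truthful mechanism exists whenever the prior's ideal scoring function can be learned. For signals such as text or images this is a demanding hypothesis. We determine when it is necessary, and what can be guaranteed without it. Our results hold on arbitrary signal spaces, with information measured by Shannon mutual information.
\begin{description}
\item[Characterization] Suppose that every prior in a family keeps nearly all of its information under some unknown quantization of bounded size, as latent class models do. Then a mechanism with finitely many tasks can deter unilateral destruction of information if and only if the ideal scoring function is learnable. With $k$ latent classes the reduction has polynomial overhead, with exponent $O(k)$. Exponential dependence on $k$ is necessary, and the equivalence fails for general families.
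\item[Universality] For any $m$-task mechanism that never pays more than the mutual information in expectation, there is a learn-then-score mechanism with $\tilde O(m^2)$ tasks that pays nearly as much on \emph{every} prior. The reduction is black-box and runs in polynomial time. The exponent $2$ is optimal.
\item[Truthfulness without Learning] For any set of $2^d$ strategies, there is a mechanism under which none of them gains more than $O(d/m)$, for every prior and even for every realization of the signals. It pays nearly as much as the best scoring function in a given class, however misspecified that class is. The rate $d/m$ is optimal.
\end{description}
\end{abstract}

\section{Introduction}

Peer prediction rewards an agent by comparing her reports with those of a peer. In the \emph{multi-task setting}~\cite{DG13}, two agents answer many independent tasks, and the mechanism uses the repetition to make up for not knowing the joint distribution of their signals.

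\begin{example}[Written reviews]
Alice and Bob each write a review of the same $m$ essays. Every essay has one of $k$ hidden quality levels, and the two reviews are independent given that level. The platform does not know how quality shows up in either reviewer's prose. It trains a network to tell reviews of the same essay from reviews of different essays, and pays the reviewers according to how well the network does on held-out essays.
\end{example}

The platform is running the \emph{pairing mechanism} of Schoenebeck and Yu~\cite{SY21}. Their main theorem reduces mechanism design to learning. If the training procedure finds a nearly ideal scoring function, then no strategy earns much more than the truth, and strategies that destroy information earn less.

The reduction raises two questions. First, \emph{is learning necessary?} A mechanism has to output only a payment, which could be much easier than producing a predictor. The determinant mechanism~\cite{Kong20}, for example, is exactly truthful on small alphabets and has no learning stage. One might hope for a similar shortcut on rich signal spaces. Second, \emph{what is left when learning fails?} If the network is imperfect, an agent can profit by rewriting her review into a form that the network handles better. Rigorous guarantees for deep learners were left open in~\cite{SY21}.

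We give answers to both questions. They separate the two halves of strong truthfulness. Making lossy reports strictly costly requires learning, for a broad class of priors and whatever form the mechanism takes. Making lies nearly unprofitable requires no assumption on the prior, provided the lies have bounded description length.

\paragraph{Our Techniques:}
Fix all but one of the inputs to a payment rule. What remains is a function of a single pair of reports, that is, a scoring function. It is a very poor one, and our two reductions improve it in different ways.

The first reduction treats this function as a stochastic gradient and runs a Frank--Wolfe iteration. The gradient has magnitude of order $m$, but a U-statistic on only $2m$ tasks estimates it with variance $O(m)$ rather than $O(m^2)$. So $O(m)$ steps suffice, which gives the quadratic bound. The iteration needs a known reference distribution. We create one by hiding the pair to be scored among many unmatched signals.

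The second reduction uses the incentive guarantee alone. Given a partition of her signals, an agent can replace each signal by a fresh one from the same cell. If this destroys information, then the mechanism must notice. A trace-norm argument turns whatever the mechanism notices into a useful split of the cells. We alternate these splits with merges that keep the partitions small.

For truthfulness without learning, we pay the logarithm of a mixture of tests of independence. The mixture already contains each test preceded by each sequence of manipulations. Manipulating once more can therefore increase it only by a bounded factor.

\paragraph{Our Contributions:}
\begin{description}
\item[Characterization] For quantizable families of priors, learnability, approximate strong truthfulness, and a uniform incentive against unilateral destruction of information are all equivalent (Theorem~\ref{thm:main}). To our knowledge, this is the first characterization that covers arbitrary multi-task mechanisms on continuous signals.
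\item[Universality] Pairing mechanisms match every mechanism that never overpays, on all priors at once (Theorem~\ref{thm:quadratic}). In statistical terms, every bounded estimator whose expectation is always at most the mutual information is matched by a variational estimator, after roughly squaring the sample size.
\item[Truthfulness without Learning] If strategies and bounded scoring functions are networks described by $d$ bits, then $O((d+\log(1/\eps))/\eps)$ tasks make truth-telling $\eps$-dominant among those strategies, on every prior (Theorem~\ref{thm:free}).
\end{description}

The table shows how many samples are needed to turn an $m$-task mechanism into a learner. Accuracy, margin and payment range are held constant. The terms are defined in Sect.~\ref{sec:pre}.

\begin{center}
\begin{tabular}{llll}
\toprule
Guarantee of the mechanism & Priors & Upper bound & Lower bound\\
\midrule
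conservative & arbitrary & $\tilde O(m^2)$ & $\Omega(m^2)$\\
margin & $k$ latent classes & $(mk)^{O(k)}$ & $e^{\Omega(k)}$, even if $m=2$\\
margin & quantizable & finite & \\
strongly truthful & arbitrary & & infinite, even if $m=2$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related Work}

\paragraph{Multi-task setting}
The mechanism of Dasgupta and Ghosh~\cite{DG13} was extended beyond binary signals by Correlated Agreement~\cite{SAFP16} and by the mutual information paradigm~\cite{KS19}. Kong~\cite{Kong20,Kong22} obtained exact dominant truthfulness with finitely many tasks on finite alphabets of equal size. Aznag et al.~\cite{ABC26} and Kong~\cite{Kong26} determined the number of tasks this requires. Kong also showed that exact truthfulness on all priors forces trivial payments for the agent with the larger alphabet. On rich signal spaces it is therefore natural to restrict the priors, as in~\cite{SY21}, or the strategies. Kong~\cite{Kong26} treats strategies that mix relabelings with uninformed reports; Theorem~\ref{thm:free} allows any finite class, at the price of an additive error. The analysis of language-model mechanisms in~\cite{Lu24} assumes that the model approximates the prior.

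\paragraph{Elicitability}
Frongillo and Witkowski~\cite{FW17} characterize minimal single-task mechanisms. Zheng, Yu and Chen~\cite{ZYC21} ask which families of priors admit a strictly truthful multi-task mechanism. For finite report spaces they characterize the mechanisms that score an agent's reports separately, and for general mechanisms they give a necessary condition. Theorem~\ref{thm:main} answers a quantitative version of their question, in which strictness is required only against deviations that lose information.

\paragraph{Testing and learning}
The closest precedent for Theorem~\ref{thm:quadratic} is the equivalence of refutation and learning, due to Vadhan~\cite{Vadhan17} and to Kothari and Livni~\cite{KL18}. The idea of obtaining a weak predictor by freezing all but one input of a test appears there. For binary labels, Kothari and Livni turn an $m$-sample refuter into an agnostic learner with $O(m^3/\eps^2)$ samples. We treat two arbitrary spaces with unknown marginals, and we obtain the optimal exponent for our problem. Quadratic gaps between estimating and attaining predictive accuracy are known in specific models~\cite{KV18}. Variational bounds on mutual information are studied in~\cite{NWJ10,Poole19}.

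Theorem~\ref{thm:margin} uses a potential argument of the kind found in weak regularity~\cite{FK99} and multicalibration~\cite{HKRR18}. Splitting and merging comes from boosting by branching programs~\cite{MM02}. Dwork and Tankala~\cite{DT25} use related ideas to analyze the structure of property testers.

\paragraph{Miscellany}
The closure argument in Theorem~\ref{thm:free} adapts Levin's conservation inequality for algorithmic mutual information~\cite{Levin84}. The tests that it mixes are sequential versions of the contrastive score of~\cite{OLV18}. Our uses of exchangeability follow conformal prediction~\cite{VGS05}.

\subsection{Structure of Paper}
Sect.~\ref{sec:pre} gives the model and Sect.~\ref{sec:main} states the equivalence. Sects.~\ref{sec:quadratic} and~\ref{sec:margin} present the two reductions, and Sect.~\ref{sec:limits} shows their limits. Sect.~\ref{sec:free} gives the mechanism that needs no learning. Deferred proofs are in the appendices.

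\section{Preliminaries}\label{sec:pre}

The signal spaces $\X$ and $\Y$ are standard Borel, $\Z=\X\times\Y$, and all maps are measurable. Logarithms are natural. For a distribution $P$ on $\Z$, let $P^\times=P_X\otimes P_Y$ and let $I(P)=\KL(P\|P^\times)$ be its mutual information. Write $\TV(P,Q)=\sup_E|P(E)-Q(E)|$. We use Pinsker's inequality $\TV\le\sqrt{\KL/2}$ and the standard facts
\begin{align}
\E_P f&\le \KL(P\|Q)+\log\E_Q e^f &&\text{for bounded } f,\label{eq:dv}\\
I(Q)&\le \KL(Q\|\mu\otimes\nu) &&\text{for all distributions }\mu\text{ on }\X\text{ and }\nu\text{ on }\Y.\label{eq:prod}
\end{align}

\subsection{Mechanism Design for Information Elicitation}

On each of $m$ tasks, Alice and Bob receive signals $z_t=(x_t,y_t)$, drawn i.i.d.\ from a \emph{prior} $P$. A \emph{strategy} is a Markov kernel from an agent's signal space to itself, applied independently on each task. Under a strategy profile $\bth=(\theta_A,\theta_B)$, the reports are i.i.d.\ with a distribution that we denote by $\bth P$.

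A \emph{payment rule} is a bounded function $M:\Z^m\to\R$. Its \emph{ex-ante payment} on the report distribution $Q$ is $u(Q)=\E_{Q^m}M$. A \emph{mechanism} is a pair of payment rules $(M_A,M_B)$, with ex-ante payments $u_A$ and $u_B$. A single rule defines a mechanism by paying both agents equally. Randomized payments can be replaced by their expectations.

\paragraph{Truthful Guarantees}
We compare three properties.
\begin{description}
\item[Conservative:] $u(Q)\le I(Q)$ for every distribution $Q$.
\item[$\eps$-strongly truthful on $\cP$:] for both agents $i$, all $P\in\cP$ and all profiles $\bth$,
\[u_i(P)\ge I(P)-\eps\qquad\text{and}\qquad u_i(\bth P)\le I(\bth P).\]
\item[Margin $(\eps,\gamma)$ at $P$:] payments lie in $[0,1]$, and for every profile $\bth$ in which only agent $i$ deviates,
\[I(\bth P)\le I(P)-\eps\quad\Longrightarrow\quad u_i(\bth P)\le u_i(P)-\gamma.\]
\end{description}
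The second property is the notion of~\cite{SY21} with Shannon mutual information as the benchmark. On general spaces, information-preserving strategies take the place of permutations. The third property is much weaker. It says nothing about the level of payments or about joint deviations, and it does not even require truth-telling to be an equilibrium.

\subsection{Prior Assumptions}

A \emph{quantization} $\Pi=(\Pi_A,\Pi_B)$ of \emph{size} $C$ partitions each of $\X$ and $\Y$ into at most $C$ cells. Let $a$ and $b$ be the cells containing $X$ and $Y$, and put $I_\Pi(P)=I(a;b)$.

Alice's \emph{resampling strategy} reports a fresh draw from $P_X$ conditioned on the cell $a$. Let $P^{\Pi,A}$ be the distribution of reports when she uses it and Bob is truthful. Define $P^{\Pi,B}$ symmetrically. Both have the same marginals as $P$. When $I(P)$ is finite, the chain rule gives
\begin{equation}\label{eq:subadd}
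\begin{split}
I(P)-I_\Pi(P)&=I(X;Y\mid a)+I(a;Y\mid b)\\
&\le I(X;Y\mid a)+I(X;Y\mid b)=\sum_{i\in\{A,B\}}\bigl(I(P)-I(P^{\Pi,i})\bigr).
\end{split}
\end{equation}

\begin{definition}
A prior \emph{has $k$ classes} if it is a mixture of $k$ product distributions. A family $\cP$ is \emph{quantizable} if for every $\eta>0$ there is a $C$ such that each $P\in\cP$ has a quantization of size $C$ with $I_\Pi(P)\ge I(P)-\eta$.
\end{definition}

The quantization may depend on $P$ in any way. Quantizability therefore limits how much the agents' signals have in common, but not how the common part is encoded.

A prior with $k$ classes has $I(P)\le\log k$. Every prior with $|\Y|\le k$ has $k$ classes. The family of \emph{all} priors with $k$ classes is quantizable. Indeed, let $c$ be the latent class, and group each agent's signals by a fine grid on the posterior of $c$. The second line of \eqref{eq:subadd} is then at most $I(X;c\mid a)+I(Y;c\mid b)$, which is small by uniform continuity of entropy on the simplex.

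\subsection{Scoring Functions and Learning}

A \emph{scoring function} is a bounded $K:\Z\to\R$. Its \emph{score} is
\[S(K;P)=\E_PK-\E_{P^\times}e^K+1.\]
By \eqref{eq:dv}, $S(K;P)\le I(P)$. This is the variational bound of~\cite{NWJ10}. Equality holds for the \emph{ideal} function $\log(dP/dP^\times)$ whenever it is bounded.

A \emph{learner} maps $n$ samples and its own random coins to a scoring function, and its outputs are uniformly bounded. A family $\cP$ is \emph{learnable} if for every $\eps>0$ some learner has $\E S(K;P)\ge I(P)-\eps$ for all $P\in\cP$.

The \emph{pairing mechanism}~\cite{SY21} runs a learner on the reports for $n$ tasks. On two further tasks it pays
\[K(x_{n+1},y_{n+1})-e^{K(x_{n+1},y_{n+2})}+1.\]
Its ex-ante payment is $\E S(K;Q)$, so it is conservative.

In running times we charge unit cost for real arithmetic (including $\exp$ and $\log$), for a random draw, for comparing two signals, and for evaluating a given payment rule.

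\section{The Equivalence of Elicitation and Learning}\label{sec:main}

\begin{theorem}[Characterization]\label{thm:main}
For a family of priors $\cP$, consider the following statements.
\begin{enumerate}
\item[(a)] $\cP$ is learnable.
\item[(b)] For every $\eps>0$, some conservative payment rule has $u(P)\ge I(P)-\eps$ on $\cP$.
\item[(c)] For every $\eps>0$, some mechanism is $\eps$-strongly truthful on $\cP$.
\item[(d)] For every $\eps>0$, there are $\gamma>0$ and a mechanism with margin $(\eps,\gamma)$ at every $P\in\cP$.
\end{enumerate}
For every family, $(a)\Leftrightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If $\cP$ is quantizable, then all four statements are equivalent.
\end{theorem}

The forward implications are the reduction of~\cite{SY21}. The converses come from the next two theorems.

\begin{theorem}[Universality of pairing]\label{thm:quadratic}
Let $M:\Z^m\to[-U,U]$ be conservative, with $U\ge1$, and let $0<\eps\le1$. There is a learner with $\tilde O(U^3m^2/\eps^3)$ samples such that
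\[\E S(K;P)\ge u(P)-\eps\qquad\text{for every distribution }P\text{ on }\Z.\]
It uses $M$ as a black box, and $K$ can be evaluated in time $\mathrm{poly}(m,U,1/\eps)$.
\end{theorem}

Here $\tilde O$ hides only factors polylogarithmic in $mU/\eps$. Nothing depends on the signal spaces.

\begin{theorem}[Learning from incentives]\label{thm:margin}
Let $0<\eps,\gamma\le1$, and suppose an $m$-task mechanism has margin $(\eps,\gamma)$ at every prior in a quantizable family $\cP$. Then some learner has $\E S(K;P)\ge I(P)-5\eps$ for all $P\in\cP$. If every prior in $\cP$ has $k\ge2$ classes, then $(mk/(\eps\gamma))^{O(k)}$ samples and time suffice.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairing mechanism gives $(a)\Rightarrow(b)$, and $(b)\Rightarrow(c)$ is immediate. In an $(\eps/2)$-strongly truthful mechanism, a deviation that loses $\eps$ of information loses at least $\eps/2$ of payment. Rescaling the payments to $[0,1]$ gives $(d)$. Theorem~\ref{thm:quadratic} gives $(b)\Rightarrow(a)$, and Theorem~\ref{thm:margin} gives $(d)\Rightarrow(a)$ for quantizable families.
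\end{proof}

The theorem lets us import impossibility results from learning theory. Here is the simplest instance, proved in Appendix~\ref{app:limits}.

\begin{corollary}\label{cor:vc}
Let $\mathcal H$ be a countable class of functions $\X\to\{0,1\}$. Let $\cP$ consist of the laws of $(X,h(X))$, where $h\in\mathcal H$ and $X$ has any distribution. Then each of (a)--(d) holds if and only if $\mathcal H$ has finite VC dimension.
\end{corollary}

\section{Learning from Conservative Mechanisms}\label{sec:quadratic}

We first work on a finite set $\Omega$ with a known reference distribution $R$ of full support. We then remove both restrictions.

\begin{algorithm}[ht]
\caption{Extracting a scoring function from a payment rule}\label{alg:fw}
\begin{algorithmic}[1]
\REQUIRE $R$, a rule $M:\Omega^m\to[-U,U]$, an accuracy $\eps$, and samples from an unknown $P$ on $\Omega$.
\STATE Set $\eta=\eps/(68mU^2)$, $T=\lceil\eta^{-1}\log(2U/\eps)\rceil$ and $K=0$.
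\FOR{$T$ rounds}
\STATE Let $Q=e^KR$. Draw $s\in[0,1)$ with density $1/(2\sqrt{1-s})$.
\STATE Draw $w_1,\dots,w_{2m}$ i.i.d.\ from $P_s=(1-s)Q+sP$.
\STATE For $l=1,\dots,m$ independently, choose a uniform slot of $M$, and fill the other slots with a uniform ordered selection of $m-1$ of the $w_j$, without repeating an index. Let $M_l(z)$ be the payment when $z$ is put in the chosen slot.
\STATE Let $G=2\sqrt{1-s}\,\sum_{l=1}^mM_l$.
\STATE Replace $K$ by $(1-\eta)K+\eta G-\log\E_Re^{(1-\eta)K+\eta G}$.
\ENDFOR
\RETURN $K$.
\end{algorithmic}
\end{algorithm}

The first lemma says that $G$ measures the difference in payment between the truth $P$ and the current model $Q$. It does so with small variance, although each round uses at most $2m$ samples.

\begin{lemma}[Gradient]\label{lem:gradient}
In each round $|G|\le2mU$, and conditionally on the earlier rounds,
\[\E[\E_PG-\E_QG]=u(P)-u(Q)\qquad\text{and}\qquad\E[\Var_QG]\le8mU^2.\]
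\end{lemma}

The function $u$ need not be convex or concave. The next lemma needs only that it lies below the relative entropy.

\begin{lemma}[Convergence]\label{lem:fw}
Suppose $u(Q)\le\KL(Q\|R)$ for all $Q$ on $\Omega$. Algorithm~\ref{alg:fw} uses at most $n_0=2mT$ samples. Its output satisfies $\E_Re^K=1$, $|K|\le4mU$ and $\E[\E_PK]\ge u(P)-\eps$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:quadratic}.

\subsection*{Proof of Theorem~\ref{thm:quadratic}}
We obtain error $6\eps$; rescaling $\eps$ then gives the theorem. For a positive integer $h$, put $N=\lceil h/\eps\rceil$ and $L=h+N$. Take the least $h$ with
\begin{equation}\label{eq:h}
h\ge 2n_0(2\log L+U+2)/\eps.
\end{equation}
Then $h\ge Um^2/\eps$ and $N=\tilde O(U^3m^2/\eps^3)$.

\paragraph{The learner.}
From disjoint samples, store $h-1$ pairs $z_1,\dots,z_{h-1}$, then $N$ unmatched signals of Alice, and then $N$ unmatched signals of Bob. Also store independent uniform indices $i_1,\dots,i_{n_0}\in[h-1]$ and coins for Algorithm~\ref{alg:fw}.

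To score a query $z_h=(x,y)$, let $\mu$ be the empirical distribution of all $L$ signals of Alice, including $x$. Define $\nu$ in the same way for Bob. Run Algorithm~\ref{alg:fw} on the support of $R=\mu\otimes\nu$, listed in a fixed Borel order, with the samples $z_{i_1},\dots,z_{i_{n_0}}$. If its output is $K$, return $\tilde K(x,y)=K(x,y)$.

This defines a scoring function $\tilde K$ bounded by $4mU$. The support has at most $L^2$ points, so evaluation takes polynomial time. Since $\E_Re^K=1$ and each point has $R$-mass at least $L^{-2}$, we always have $K\le2\log L$.

\paragraph{A query drawn from $P^\times$.}
Now $x$ is exchangeable with Alice's $N$ unmatched signals, and $y$ is separately exchangeable with Bob's. Permuting either group leaves $R$, the samples, and hence $K$ unchanged. We may therefore average $e^K$ over the $(N+1)^2$ combinations of the two groups:
\begin{equation}\label{eq:null}
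\E\bigl[\E_{P^\times}e^{\tilde K}\bigr]\le\frac{L^2}{(N+1)^2}\,\E\bigl[\E_Re^K\bigr]\le(1+\eps)^2\le1+3\eps.
\end{equation}

\paragraph{A query drawn from $P$.}
Now $z_1,\dots,z_h$ are i.i.d. Let $\hat P$ be their empirical distribution. Consider a modified experiment in which $i_1,\dots,i_{n_0}$ and one more index $J$ are independent and uniform in $[h]$. Given the data, the algorithm receives i.i.d.\ samples from $\hat P$. Because $M$ is conservative and $R$ is a product, \eqref{eq:prod} shows that Lemma~\ref{lem:fw} applies. Hence
\[\E K(z_J)\ge\E u(\hat P)-\eps\ge u(P)-\frac{Um^2}{h}-\eps\ge u(P)-2\eps=:v.\]
The second inequality holds because $m$ uniform indices in $[h]$ are distinct except with probability at most $m^2/(2h)$.

Let $F$ be the event $J\notin\{i_1,\dots,i_{n_0}\}$. It fails with probability $p\le n_0/h\le1/2$. The reference $R$ is symmetric in $z_1,\dots,z_h$, so conditioning on $F$ and relabeling $J$ as $h$ recovers the actual learner. Thus $\alpha=\E[\E_P\tilde K]$ equals $\E[K(z_J)\mid F]$, and $(1-p)\alpha+2p\log L\ge v$. Using $v\ge-U-2$ and \eqref{eq:h},
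\[\alpha\ge v-\frac{p}{1-p}(2\log L-v)\ge v-\eps.\]
Together with \eqref{eq:null}, this gives $\E S(\tilde K;P)\ge u(P)-6\eps$. \qed

\section{Learning from Arbitrary Mechanisms}\label{sec:margin}

A mechanism with a margin may behave arbitrarily on distributions that no deviation produces. Our second learner therefore compares $P$ only with actual deviations, namely the resampling strategies.

Given $G:\Z\to[0,1]$, a \emph{random split} of $\Pi$ by $G$ is obtained as follows. Draw $(x_0,y_0)\sim P^\times$ and independent uniform $s,s'\in[0,1]$. Split each of Alice's cells by the set $E_A=\{x:G(x,y_0)\ge s\}$, and each of Bob's cells by $E_B=\{y:G(x_0,y)\ge s'\}$. This at most doubles the size.

\begin{lemma}[Splitting]\label{lem:split}
Let $P$ have $k$ classes, let $i\in\{A,B\}$, and put $\beta=\E_PG-\E_{P^{\Pi,i}}G$. A random split $\Pi^+$ of $\Pi$ by $G$ satisfies
\[\E I_{\Pi^+}(P)-I_\Pi(P)\ge\frac{\beta^6}{512k^4}.\]
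\end{lemma}

\begin{lemma}[Merging]\label{lem:merge}
Let $P$ have $k$ classes, let $0<\rho\le1/20$, and put $C=\lfloor(3/\rho)^k\rfloor+1$. With $\mathrm{poly}(C)$ samples and time, a quantization of size $2C$ can be coarsened to size $C$ with an expected loss in $I_\Pi(P)$ of at most $26\rho\log(2C/\rho)$.
\end{lemma}

\begin{lemma}[Scoring a quantization]\label{lem:table}
Let $\Pi$ have size $C$ and let $0<\eps\le1$. A learner with $\mathrm{poly}(C/\eps)$ samples and time achieves $\E S(K;P)\ge I_\Pi(P)-\eps$ for every $P$, with $|K|\le2\log(4C^2/\eps)$.
\end{lemma}

These lemmas are proved in Appendix~\ref{app:margin}.

\begin{algorithm}[ht]
\caption{Learning from a mechanism with a margin}\label{alg:split}
\begin{algorithmic}[1]
\STATE Let $\Pi_0$ be the trivial quantization.
\FOR{$t=0,\dots,T-1$}
\STATE Choose an agent $i\in\{A,B\}$ and a slot $j\in[m]$ uniformly.
\STATE Draw $z_1,\dots,z_{j-1}$ from $P$ and $z_{j+1},\dots,z_m$ from $P^{\Pi_t,i}$, all independently.
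\STATE Let $\Pi_{t+1}$ be a random split of $\Pi_t$ by $G(z)=M_i(z_1,\dots,z_{j-1},z,z_{j+1},\dots,z_m)$.
\STATE If the priors have $k$ classes, coarsen $\Pi_{t+1}$ by Lemma~\ref{lem:merge}.
\ENDFOR
\STATE Choose $t\in\{0,\dots,T-1\}$ uniformly and apply Lemma~\ref{lem:table} to $\Pi_t$.
\end{algorithmic}
\end{algorithm}

\subsection*{Proof of Theorem~\ref{thm:margin}}
We run Algorithm~\ref{alg:split}, and measure its progress on a proxy $P'$ for the prior $P$.

If the priors have $k$ classes, take $P'=P$. Otherwise, choose $k\ge2$ so that every $P\in\cP$ has a quantization $\Pi^\circ$ of size $k$ with $I(P)-I_{\Pi^\circ}(P)\le\gamma^2/(8m^2)$. Let $P'$ be the result of resampling both signals within the cells of $\Pi^\circ$. Then $\KL(P\|P')=I(P)-I_{\Pi^\circ}(P)$, and $P'$ is a product given Alice's cell. In either case, $P'$ has $k$ classes, has the same marginals as $P$, and satisfies $\TV(P,P')\le\gamma/(4m)$. Both $I(P)$ and $I(P')$ are at most $H=1+\log k$.

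Put
\[\kappa=\frac{(\gamma/2m)^6}{1024k^4}\qquad\text{and}\qquad T=\Bigl\lceil\frac{2H^2}{\kappa\eps}\Bigr\rceil.\]
When merging is used, choose $\rho$ so that the loss in Lemma~\ref{lem:merge} is at most $\kappa\eps/(2H)$. That loss is $O(k\rho\log(1/\rho))$, so $1/\rho=\mathrm{poly}(mk/(\eps\gamma))$ suffices, and all the $\Pi_t$ have size $C=(mk/(\eps\gamma))^{O(k)}$. Without merging they have size $C=2^T$.

\paragraph{Progress.}
Call $\Pi$ \emph{bad} if $I_\Pi(P)\le I(P)-2\eps$. Suppose $\Pi=\Pi_t$ is bad. By \eqref{eq:subadd}, some agent $i$ loses at least $\eps$ of information by resampling, so $u_i(P)-u_i(P^{\Pi,i})\ge\gamma$. The algorithm chooses this agent with probability $1/2$. Given that choice, the average over $j$ telescopes:
\[\E[\E_PG-\E_{P^{\Pi,i}}G]=\frac{u_i(P)-u_i(P^{\Pi,i})}{m}\ge\frac\gamma m.\]
Since $P$ and $P'$ have the same marginals, they have the same resampling kernels and the same random splits. Replacing $P$ by $P'$ in the two inner expectations changes the left side by at most $2\TV(P,P')\le\gamma/(2m)$. By Lemma~\ref{lem:split} and Jensen's inequality, this split increases $I_\Pi(P')$ by at least $2\kappa$ in expectation. No split ever decreases it. Therefore
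\[\E I_{\Pi_{t+1}}(P')-\E I_{\Pi_t}(P')\ge\kappa\Pr[\Pi_t\text{ is bad}]-\frac{\kappa\eps}{2H}.\]
The left sides sum to at most $H$. For uniform $t$, the probability that $\Pi_t$ is bad is thus at most $\eps/H$. It follows that $\E I_{\Pi_t}(P)\ge I(P)-3\eps$, and the output has expected score at least $I(P)-4\eps$.

\paragraph{Resources.}
To draw from $P^{\Pi,A}$, draw $(x,y)$ from $P$, and replace $x$ by the next signal of Alice that falls in the same cell. This takes at most $C$ further samples in expectation. The same method works for Bob. The expected total number of samples is therefore at most a known $\bar n=\mathrm{poly}(m,T,C,1/\eps)$.

Stop and output $K=0$ if more than $\bar nH/\eps$ samples are requested. This happens with probability at most $\eps/H$. Every score is at most $H$ and $S(0;P)=0$, so stopping costs at most $\eps$. Finally, the cell of a signal is found with at most $T$ payment evaluations and table lookups, so the time is polynomial in the same parameters. \qed

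\section{Limits of the Reductions}\label{sec:limits}

The exponent in Theorem~\ref{thm:quadratic} cannot be improved. A mechanism can confirm that Bob's signal is a function of Alice's by examining repeated signals, long before anyone can learn the function.

\begin{prop}\label{prop:quadratic}
Fix $0<\eps\le1/2$. For every $N$ there are a family $\cP$ with $I(P)=\log2$ and a conservative rule with $m=O_\eps(\sqrt N)$ tasks, payments in $[-3,3]$, and $u(P)=\log2-\eps$ on $\cP$. Every learner with $n$ samples has $\E S(K;P)\le(n/N)\log2$ for some $P\in\cP$.
\end{prop}

The assumption in Theorem~\ref{thm:margin} cannot be dropped, and its cost must be exponential in $k$. The reason is that a known part of the correlation can identify each signal. Policing that part then protects the unknown part as well.

\begin{prop}\label{prop:exponential}
For every large even $k$ there is a family $\cP_k$ of priors with $2k$ classes such that
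\begin{enumerate}
\item a two-task mechanism is $0$-strongly truthful on $\cP_k$, and after rescaling it has margin $(\eps,\eps/448)$ for every $\eps>0$;
\item every learner with at most $\lfloor e^{k/40}\rfloor/2$ samples has $\E S(K;P)\le I(P)-1/112$ for some $P\in\cP_k$.
\end{enumerate}
A single mechanism on countable signal spaces works for all $k$. Hence $\bigcup_k\cP_k$ satisfies (c) of Theorem~\ref{thm:main} but not (a).
\end{prop}

Both propositions are proved in Appendix~\ref{app:limits}.

\section{Truthfulness without Learning}\label{sec:free}

We now drop every assumption on the prior. Some losses of information must then go unpunished, but we can still keep manipulation from paying.

Let $\Theta$ be a finite set of strategy profiles, which may be randomized. Let $\cK$ be a finite set of scoring functions with values in $[-b,b]$. For example, both may consist of all networks of a given size and precision. For $V:\Z^m\to\R$, let $(\mathsf TV)(\mathbf z)$ be the expectation of $V(\hat{\mathbf z})$, where $\hat{\mathbf z}$ results from choosing one uniform $\bth\in\Theta$ and applying it to every task of $\mathbf z$.

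\begin{algorithm}[ht]
\floatname{algorithm}{Mechanism}
\caption{The closure mechanism}\label{alg:closure}
\begin{algorithmic}[1]
\REQUIRE Reports $\mathbf z=((x_1,y_1),\dots,(x_m,y_m))$.
\STATE For $K\in\cK$, define $\displaystyle V_K(\mathbf z)=\prod_{t=1}^m\frac{e^{K(x_t,y_t)}}{\frac1t\sum_{j\le t}e^{K(x_t,y_j)}}$.
\STATE Define $V_0=|\cK|^{-1}\sum_{K\in\cK}V_K$ and $V=\sum_{j\ge0}2^{-(j+1)}\,\mathsf T^jV_0$.
\STATE Pay both agents $M(\mathbf z)=\frac1m\log V(\mathbf z)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:free}
Mechanism~\ref{alg:closure} has payments in $[-2b,2b]$ and the following properties.
\begin{enumerate}
\item For every signal vector $\mathbf z\in\Z^m$ and every $\bth\in\Theta$, the resulting reports $\hat{\mathbf z}$ satisfy
\[\E M(\hat{\mathbf z})\le M(\mathbf z)+\frac{\log(2|\Theta|)}{m}.\]
\item It is conservative.
\item For every prior $P$,
\[u(P)\ge\max_{K\in\cK}S(K;P)-\frac{\log(2|\cK|)+e^b(1+\log m)}{m}.\]
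\end{enumerate}
\end{theorem}

If $\bth$ changes only Alice's reports, then the first property holds whatever Bob reports. Truth-telling is therefore approximately dominant among these strategies, even when the tasks are neither independent nor identically distributed. If $\cK$ happens to contain a nearly ideal function for $P$, then the other two properties give approximate strong truthfulness against \emph{all} profiles. So the mechanism keeps the guarantee of~\cite{SY21} for a well-specified class, and it retains an incentive guarantee for a misspecified one.

The gain in the first property is of optimal order.

\begin{prop}\label{prop:free}
For every $d\ge1$ there are signal spaces, a set $\Theta$ of $2^d$ deviations by Alice, and a prior $P_0$ under which Bob's signal is a fixed bit of Alice's, with the following property. For every conservative rule $M:\Z^m\to[-U,U]$ with $m\ge d$, $U\ge1$ and $u(P_0)\ge1/4$, there are a prior $P$ and a profile $\bth\in\Theta$ with
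\[u(\bth P)-u(P)\ge\frac{d}{8(2m+\log_2(16U))}.\]
\end{prop}

Both results are proved in Appendix~\ref{app:free}.

\begin{remark}[Computation]
Mechanism~\ref{alg:closure} is not efficient when $\Theta$ is a class of circuits. If pseudorandom functions~\cite{GGM86} exist, then no mechanism with these guarantees is. Let Bob see a uniform bit $y$, and let Alice see $(v,y\oplus f(v))$ for a uniform $v\in\{0,1\}^\lambda$. When $f$ is pseudorandom, a small circuit removes the mask. A conservative rule that pays $1/4$ on the unmasked prior and allows gains of at most $1/8$ must then pay at least $1/8$ for every key. For a truly random $f$, the signals look independent unless some $v$ repeats, so the rule pays at most $Um^22^{-\lambda}$ on average. A polynomial-time rule with $U=O(1)$ would distinguish the two cases.
\end{remark}

\section{Conclusion}

On quantizable priors, every mechanism that deters the loss of information contains a learning algorithm. On all priors, pairing mechanisms match every conservative mechanism at a quadratic cost in tasks. When learning is impossible, the gain from a lie can still be held to the order of its description length divided by the number of tasks.

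Our proofs use Shannon information, in particular through \eqref{eq:prod}. We do not know whether Theorem~\ref{thm:quadratic} holds for every $\Phi$-mutual information. It also remains open to characterize the families that satisfy (d) without being quantizable. By Proposition~\ref{prop:exponential}, the answer is not learnability.

\appendix

\section{Proofs in Sect.~\ref{sec:quadratic}}\label{app:quadratic}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
The bound on $|G|$ is immediate. Let $\bar M$ be the average of $M$ over all orderings of its arguments, and let $f_s(z)=\E\bar M(z,w_1,\dots,w_{m-1})$ for $w_j$ i.i.d.\ from $P_s$. Given $s$, each $M_l(z)$ has mean $f_s(z)$. Also $\frac{d}{ds}u(P_s)=m(\E_Pf_s-\E_Qf_s)$. The factor $2\sqrt{1-s}$ in $G$ cancels the density of $s$, so
\[\E[\E_PG-\E_QG]=\int_0^1\frac{d}{ds}u(P_s)\,ds=u(P)-u(Q).\]

For the variance, fix $s$. Since $(1-s)Q\le P_s$, every function $g$ satisfies $(1-s)\Var_Qg\le\Var_{P_s}g$. Hence $\Var_QG\le4\Var_{P_s}(\sum_lM_l)$. Given $w_1,\dots,w_{2m}$, the functions $M_l$ are i.i.d.\ with mean
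\[F(z)=\binom{2m}{m-1}^{-1}\sum_{J\subseteq[2m],\ |J|=m-1}\bar M(z,w_J).\]
Expanding the variance into covariances gives
\begin{equation}\label{eq:var}
\E\Var_{P_s}\Bigl(\sum_lM_l\Bigr)\le m^2\,\E\Var_{P_s}F+mU^2.
\end{equation}

We use the Hoeffding decomposition under $P_s$~\cite{Hoeffding48}. It writes $\bar M(z_1,\dots,z_m)=\sum_{J\subseteq[m]}g_{|J|}(z_J)$, where each $g_j$ is symmetric and has mean zero in each of its arguments. Terms on different sets of variables are orthogonal. With $\sigma_j^2=\E g_j^2$, we thus have $\sum_{j\ge1}\binom mj\sigma_j^2\le U^2$. Substituting into $F$,
\[F(z)-\E_{P_s}F=\sum_{j=0}^{m-1}\frac{\binom{m-1}{j}}{\binom{2m}{j}}\sum_{J\subseteq[2m],\ |J|=j}g_{j+1}(z,w_J).\]
Now $\binom{m-1}{j}/\binom{2m}{j}\le2^{-j}$ and $\binom{m-1}{j}=\frac{j+1}{m}\binom{m}{j+1}$. By orthogonality,
\[\E\Var_{P_s}F=\sum_{j=0}^{m-1}\frac{\binom{m-1}{j}^2}{\binom{2m}{j}}\sigma_{j+1}^2\le\frac1m\sum_{j=0}^{m-1}\frac{j+1}{2^j}\binom{m}{j+1}\sigma_{j+1}^2\le\frac{U^2}{m}.\]
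So \eqref{eq:var} is at most $2mU^2$, and $\E\Var_QG\le8mU^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fw}]
The normalization $\E_Re^K=1$ holds by construction. At all times $K=g-\log\E_Re^g$, where $g$ is a convex combination of $0$ and the earlier functions $G$. Hence $|K|\le4mU$.

Consider one round. Write the update as $K'=(1-\eta)K+\eta G-a$, where $a$ is the normalizing constant. Put $Q'=e^{K'}R$ and $D=\KL(Q'\|Q)$. We have $\E_{Q'}K'=\KL(Q'\|R)$ and $\E_{Q'}K=\KL(Q'\|R)-D$. Taking the $Q'$-expectation of the update and using $\eta\le1/2$,
\[a=\eta\E_{Q'}G-\eta\KL(Q'\|R)-(1-\eta)D\le\Bigl(\eta\E_{Q'}G-\frac D4\Bigr)+\Bigl(-\eta u(Q')-\frac D4\Bigr).\]

For the first bracket, let $f=4\eta(G-\E_QG)$. Then $|f|\le16\eta mU\le1$, so $e^f\le1+f+f^2$. By \eqref{eq:dv},
\[\eta\E_{Q'}G-\frac D4\le\eta\E_QG+\frac14\log\E_Qe^f\le\eta\E_QG+4\eta^2\Var_QG.\]
For the second bracket, Pinsker's inequality for the $m$-fold products gives $|u(Q')-u(Q)|\le U\sqrt{2mD}$. Therefore
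\[-\eta u(Q')-\frac D4\le-\eta u(Q)+\eta U\sqrt{2mD}-\frac D4\le-\eta u(Q)+2\eta^2mU^2.\]
Combining these bounds,
\[\E_PK'\ge(1-\eta)\E_PK+\eta\bigl(\E_PG-\E_QG+u(Q)\bigr)-4\eta^2\Var_QG-2\eta^2mU^2.\]
Take expectations and apply Lemma~\ref{lem:gradient}. The term $u(Q)$ cancels. The deficit $e_t=u(P)-\E[\E_PK]$ after $t$ rounds therefore satisfies
\[e_{t+1}\le(1-\eta)e_t+34\eta^2mU^2.\]
Since $e_0\le U$, we get $e_T\le Ue^{-\eta T}+34\eta mU^2\le\eps$.
\end{proof}

\section{Proofs in Sect.~\ref{sec:margin}}\label{app:margin}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By symmetry take $i=A$, and assume $\beta\ne0$. Let $\Delta=P-P^{\Pi,A}$, and let $\delta$ be its density with respect to $P^\times$. We view functions on $\Z$ as kernels of operators from $L^2(P_Y)$ to $L^2(P_X)$.

Write $P=\sum_{c\le k}\pi_c\,\mu_c\otimes\nu_c$ with $\pi_c>0$. Since $\pi_c\mu_c\le P_X$, the density $d\mu_c/dP_X$ is at most $1/\pi_c$, and so its squared $L^2$ norm is at most $1/\pi_c$. The same holds for $\nu_c$. Thus $dP/dP^\times$ has trace norm at most $k$. The distribution $P^{\Pi,A}$ also has $k$ classes and has the same marginals. Hence $\delta$ has trace norm at most $2k$.

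Take a singular value decomposition $G=\sum_j\lambda_jf_j\otimes g_j$ in $L^2(P^\times)$, where $0\le\lambda_j\le1$. Put $d_{jl}=\langle\delta,f_j\otimes g_l\rangle$. Then $\beta=\sum_j\lambda_jd_{jj}$ and $\sum_j|d_{jj}|\le2k$. Let $\tau=|\beta|/(4k)$. The terms with $\lambda_j<\tau$ contribute at most $|\beta|/2$ in absolute value. Since $\sum_j\lambda_j^2\le1$, the Cauchy--Schwarz inequality gives
\[\sum_{j:\lambda_j\ge\tau}d_{jj}^2\ge\beta^2/4.\]
Averaging over the thresholds $s$ and $s'$, we have, in $L^2(P^\times)$ as a function of $(x_0,y_0)$,
\[\E_{s,s'}\Delta(E_A\times E_B)=\int G(x,y_0)G(x_0,y)\,d\Delta(x,y)=\sum_{j,l}\lambda_j\lambda_l\,d_{jl}\,g_j(y_0)f_l(x_0).\]
By Jensen's inequality and orthonormality,
\begin{equation}\label{eq:rect}
\E\bigl[\Delta(E_A\times E_B)^2\bigr]\ge\sum_j\lambda_j^4d_{jj}^2\ge\frac{\tau^4\beta^2}{4}=\frac{\beta^6}{1024k^4}.
\end{equation}

Let $a,b$ be the cells of $X,Y$ in $\Pi$, and let $a^+,b^+$ be their cells in $\Pi^+$. Then
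\[I_{\Pi^+}(P)-I_\Pi(P)\ge I(a^+;b^+)-I(a;b^+)=I(a^+;b^+\mid a).\]
The last quantity is the relative entropy between the laws of $(a^+,b^+)$ under $P$ and under $P^{\Pi,A}$. The event $E_A\times E_B$ is determined by $(a^+,b^+)$. By Pinsker's inequality the quantity is at least $2\Delta(E_A\times E_B)^2$, and \eqref{eq:rect} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
We merge Alice's cells with expected loss at most $13\rho\log(2C/\rho)$, and then repeat the procedure for Bob.

Let $p$ be the joint table of cell probabilities. Every normalized row $p(\cdot\mid a)$ is a mixture of the same $k$ distributions. If two rows are more than $\rho$ apart in $\ell_1$, then so are their mixture weights. By a volume argument in $\R^k$, at most $(1+2/\rho)^k$ rows, and hence at most $C-1$, are pairwise more than $\rho$ apart.

An empirical table $\hat p$ from $n$ samples has $\E\|\hat p-p\|_1\le2C/\sqrt n$. With $\mathrm{poly}(C)$ samples we therefore have $\|\hat p-p\|_1\le\xi:=\rho^2/(4C)$, except with probability $\rho$. Assume this bound for now.

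Call a row \emph{light} if its estimated mass is below $\rho/(2C)$. Merge all light rows into one cell; their true mass is at most $2\rho$. Every other normalized row is estimated within $2\xi\cdot2C/\rho=\rho$. Among these rows, choose a maximal set of centers whose estimates are pairwise more than $3\rho$ apart. There are at most $C-1$ centers. Merge each remaining row with a center whose estimate is within $3\rho$ of its own. Each true row is then within $5\rho$ of its center, and within $10\rho$ of the weighted average of its group.

The loss of information equals the increase in the conditional entropy of Bob's cell. Two distributions on $q\ge2$ points at $\ell_1$ distance at most $\zeta\le1/2$ have entropies within $\zeta\log(q/\zeta)$~\cite[Theorem 17.3.3]{CT06}. So the loss is at most $10\rho\log(2C/(10\rho))+2\rho\log(2C)$.

If the procedure finds too many centers, it merges all rows. This can happen only when the estimate is inaccurate, and that event adds at most $\rho\log(2C)$ to the expected loss.
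\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:table}]
Let $p$ be the table of cell probabilities, $r=p/p^\times$, and $\ell=2\log(4C^2/\eps)$. Let $K^\circ$ be $\log r$ clipped to $[-\ell,\ell]$. An entry contributes
\[p^\times\bigl(r(\log r-K^\circ)-r+e^{K^\circ}\bigr)\]
to $I(p)-S(K^\circ;p)$. If $r<e^{-\ell}$, this is at most $p^\times e^{-\ell}$. If $r>e^\ell$, it is at most $p\log r\le(\log r)/r\le\ell e^{-\ell}$, because $p^\times\ge p^2$ implies $p\le1/r$. Hence $I(p)-S(K^\circ;p)\le(1+C^2\ell)e^{-\ell}\le\eps/2$.

The learner maximizes $S(K;\hat p)$ over tables with entries in $[-\ell,\ell]$, which can be done entry by entry. For all such tables, $|S(K;p)-S(K;\hat p)|\le(\ell+2e^\ell)\|p-\hat p\|_1$. Since $\E\|p-\hat p\|_1\le C/\sqrt n$, taking $n\ge(4C(\ell+2e^\ell)/\eps)^2$ loses at most a further $\eps/2$.
\end{proof}

\section{Proofs in Sect.~\ref{sec:limits} and of Corollary~\ref{cor:vc}}\label{app:limits}

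Let $\phi(r)=r\log r-r+1=\sup_{t\in\R}(rt-e^t+1)$. If $P$ has density $r$ with respect to $R=P^\times$, then $I(P)=\E_R\phi(r)$ and $S(K;P)=\E_R[rK-e^K+1]$.

Suppose that $P$ is drawn at random from a family with a common $R$, and that $\bar r$ is the posterior mean of $r$ given the learner's samples. The score is linear in $r$, so
\begin{equation}\label{eq:bayes}
\E[S(K;P)\mid\text{samples}]\le\E_R\phi(\bar r).
\end{equation}
We write $H_2$ for the binary entropy function.

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Let $\X=[N]\times\{0,1\}$ and $\Y=\{0,1\}$. For $\sigma\in\{0,1\}^N$, let $P_\sigma$ draw $x=(j,c)$ uniformly and set $y=c\oplus\sigma_j$.

Take $\sigma$ uniform. A block $j$ that does not appear in the samples has $\bar r=1$ and contributes $0$ to \eqref{eq:bayes}. Every other block contributes $(\log2)/N$. This proves the bound on learners.

Say that the reports \emph{conflict} if $x_s=x_t$ and $y_s\ne y_t$ for some $s,t$. Define
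\[M=(2\log2)\,\mathbb I[y_1\ne y_2]-2\,\mathbb I[\text{the reports conflict}]-\eps.\]
Then $u(P_\sigma)=\log2-\eps$. Let $e_0\in(0,1/2)$ solve $H_2(e_0)=\eps$, and put $\lambda=4\sqrt{2N}/e_0$ and $m=\lceil10\lambda\rceil$.

To see that $M$ is conservative, fix any $Q$. The first term has expectation at most $H(Y)$, because $H_2(p)\ge(4\log2)\,p(1-p)$. Put $q_x=\min_yQ(x,y)$. If $\sum_xq_x\le e_0$, then Fano's inequality gives $H(Y\mid X)\le\eps$, so $u(Q)\le I(Q)$.

Otherwise, consider a Poisson number of samples with mean $\lambda$. They are free of conflict with probability at most
\[\prod_x\bigl(1-(1-e^{-\lambda q_x})^2\bigr).\]
If some $\lambda q_x\ge2$, this is below $0.3$. If not, then $1-e^{-\lambda q_x}\ge0.4\lambda q_x$ for all $x$, and the product is at most $\exp(-0.16\lambda^2e_0^2/(2N))<0.3$. The Poisson count exceeds $m$ with probability at most $0.1$. So $m$ samples conflict with probability at least $0.6$, and $u(Q)<0\le I(Q)$.
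\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vc}]
The priors have two classes, so it suffices to consider (a). If $\mathcal H$ shatters $2N$ points, then $\cP$ contains a copy of the family in the preceding proof. Infinite VC dimension therefore rules out learning.

If the dimension is finite, a hypothesis $\hat h$ consistent with enough samples has expected error at most any prescribed $\delta<1/2$, uniformly over $\cP$. Quantize $X$ by $\hat h$ and leave $Y$ intact. By Fano's inequality and concavity, $\E I_\Pi(P)\ge I(P)-H_2(\delta)$. Now apply Lemma~\ref{lem:table}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exponential}]
\emph{The priors.} Put $N=\lfloor e^{k/40}\rfloor$. Choose an $N\times k$ sign matrix $(w_{ji})$ whose rows are independent uniform vectors with sum zero. By Hoeffding's inequality for sampling without replacement, two rows have normalized inner product outside $[-1/2,1/2]$ with probability at most $2e^{-k/16}$. For two columns the probability is $e^{-\Omega(N)}$, since the products of their entries are independent with mean $-1/(k-1)$. For large $k$, a union bound lets us fix a matrix for which none of these events occurs.

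Let $\X=[N]\times\{\pm1\}$ and $\Y=[k]\times\{\pm1\}$. For $x=(j,s)$ and $y=(i,t)$, put $W(x,y)=st\,w_{ji}$. Any two rows of $W$ differ in at least a quarter of their entries, and so do any two columns. For $\sigma\in\{\pm1\}^N$, let $P_\sigma$ have density
\[r(x,y)=1+\tfrac12W(x,y)+\tfrac14st\,\sigma_j\]
with respect to the uniform distribution $R$. Its marginals are uniform, and it has $2k$ classes because $|\Y|=2k$. The rows of $w$ sum to zero, so under $R$ the density is uniform on $\{\frac14,\frac34,\frac54,\frac74\}$. Thus $I(P_\sigma)$ is a universal constant $I_0$. Moreover, $r-1$ has the sign of $W$, $|r-1|\ge1/4$, and $\E_R[(r-1)W]=1/2$.

\emph{The mechanism.} Use the following rescaled Correlated Agreement rule~\cite{SAFP16}:
\[M=I_0+112\bigl(W(x_1,y_1)-W(x_1,y_2)-\tfrac12\bigr).\]
Then $u(P_\sigma)=I_0$. Fix $P=P_\sigma$ and any profile $\bth$. Draw $(x,y)\sim R$, let $(\hat x,\hat y)$ be the reports, and put $\delta=\Pr[W(\hat x,\hat y)\ne W(x,y)]$. Then
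\[u(P)-u(\bth P)=112\,\E\bigl[(r(x,y)-1)(W(x,y)-W(\hat x,\hat y))\bigr]\ge56\delta.\]
It remains to show that $I(\bth P)\ge I_0-56\delta$.

Let $e(x,\hat x)=\Pr_{y,\hat y}[W(\hat x,\hat y)\ne W(x,y)]$. For $x\ne x'$ we have $e(x,\hat x)+e(x',\hat x)\ge1/4$. So each report $\hat x$ has at most one $x$ with $e(x,\hat x)<1/8$. Decode $\hat x$ to this signal, or arbitrarily if there is none. By Markov's inequality, the decoder errs with probability at most $8\delta$. Decode Bob's report in the same way. The error probabilities depend only on the marginals, so the bounds hold under both $P$ and $R$.

Let $K$ be $\log r$ evaluated at the decoded pair. The ranges of $\log r$ and of $r$ have lengths at most $2$ and $3/2$. Therefore
\[I(\bth P)\ge S(K;\bth P)\ge I_0-16\delta\,(2+\tfrac32)=I_0-56\delta.\]
This proves $0$-strong truthfulness. The payments lie in an interval of length $448$, which gives the margin.

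To treat all $k$ at once, take disjoint unions of the signal spaces and set $W=1$ between different components. The argument above is unchanged, since it did not restrict where the reports lie.

\emph{The learner.} Take $\sigma$ uniform. On a block $j$ that does not appear in the samples, $\bar r=1+W/2$, and $r=\bar r\pm1/4$ with equal posterior probability. Since $\phi''\ge4/7$ on $[1/4,7/4]$, the posterior mean of $\phi(r)$ exceeds $\phi(\bar r)$ there by at least $\frac12\cdot\frac47\cdot\frac1{16}=\frac1{56}$. On the other blocks $\bar r=r$. With at most $N/2$ samples, at least half of the blocks do not appear. By \eqref{eq:bayes}, the expected score is at most $I_0-1/112$.
\end{proof}

\section{Proofs in Sect.~\ref{sec:free}}\label{app:free}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Each $V_K$ takes values in $[e^{-2bm},e^{2bm}]$, and $V$ is an average of such values. So $|M|\le2b$.

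\emph{Property 1.} Shifting the series that defines $V$ gives $\mathsf TV\le2V$. For any single $\bth\in\Theta$, therefore,
\[\E V(\hat{\mathbf z})\le|\Theta|\,(\mathsf TV)(\mathbf z)\le2|\Theta|\,V(\mathbf z).\]
Take logarithms and apply Jensen's inequality.

\emph{Property 2.} Let the tasks be i.i.d.\ from any product distribution. Let $\mathcal F_t$ be generated by $x_1,\dots,x_m$, the multiset $\{y_1,\dots,y_t\}$, and $y_{t+1},\dots,y_m$. These $\sigma$-fields grow as $t$ decreases. Given $\mathcal F_t$, the signal $y_t$ is uniform on that multiset. So the $t$-th factor of $V_K$ has conditional mean $1$, while the factors with larger index are $\mathcal F_t$-measurable. Integrating out the factors in the order $t=1,\dots,m$ gives $\E V_K=1$.

Strategy profiles map product distributions to product distributions. Hence $\E\,\mathsf T^jV_0=1$ for all $j$, and $\E V=1$. By \eqref{eq:dv}, every $Q$ satisfies
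\[m\,u(Q)=\E_{Q^m}\log V\le\KL\bigl(Q^m\|(Q^\times)^m\bigr)+\log\E_{(Q^\times)^m}V=m\,I(Q).\]

\emph{Property 3.} We have $V\ge V_K/(2|\cK|)$ for each $K$. Since $\log a\le a-1$, the expected logarithm of the $t$-th factor of $V_K$ under $P^m$ is at least
\[\E_PK-\Bigl(\frac1t\E_Pe^K+\frac{t-1}{t}\E_{P^\times}e^K\Bigr)+1\ge S(K;P)-\frac{e^b}{t}.\]
Summing over $t$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\X=\{0,1\}^{\mathbb N}\times\{0,1\}$ and $\Y=\{0,1\}$, with inner products over $\mathbb F_2$. For a finitely supported $a\in\{0,1\}^{\mathbb N}$, let $P_a$ draw $v$ and $y$ uniformly and independently, and give Alice the signal $(v,\,y\oplus\langle a,v\rangle)$. The prior $P_0$ is the case $a=0$.

For $\alpha\in\{0,1\}^d$, let $\bth_\alpha$ be the following deviation by Alice. She adds $\sum_{j\le d}\alpha_jv_j$ to her last bit, and then deletes the first $d$ coordinates of $v$. Let $\Theta$ consist of these $2^d$ profiles. If $\alpha$ is the first block of $a$, then $\bth_\alpha P_a=P_{a'}$, where $a'$ is $a$ with that block deleted.

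Put $\ell=\lceil(m+\log_2(16U))/d\rceil$, and choose $a$ uniformly among the vectors supported on the first $\ell d$ coordinates. The restrictions of $m$ samples of $v$ to these coordinates are linearly independent, except with probability at most $2^{m-\ell d}\le1/(16U)$. When they are, the masks $\langle a,v\rangle$ are independent uniform bits. So the average of $P_a^m$ is within total variation $1/(16U)$ of $(P_0^\times)^m$.

The rule is conservative, so $u(P_0^\times)\le0$. Hence some $a$ has $u(P_a)\le1/8$. A sequence of $\ell$ deviations from $\Theta$ leads from this $P_a$ to $P_0$, where the payment is at least $1/4$. One of them gains at least $1/(8\ell)$. Finally, $m\ge d$ gives $\ell\le(2m+\log_2(16U))/d$.
\end{proof}

\end{document}
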